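\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tab}{\mathsf{t}}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title[A Short Proof for Branching Algebras]{Leading Monomials, Isotropic Frames, and\\
Stable Range Branching Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Kim's theorem that the stable range branching
algebras of the symplectic and orthogonal groups are isomorphic to those of the
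general linear groups, have standard monomial bases, and degenerate to Hibi
algebras. The proof uses no branching rule, no straightening law, and no
symplectic or orthogonal tableaux. The general linear case comes from one
$\mathfrak{sl}_2$ inequality for leading monomials. The other cases follow
together by restricting polynomials to isotropic frames.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $H\subset G$ be connected complex reductive groups, with maximal unipotent
subgroups $U_H$ and $U_G$. Write $V_G^F$ for the irreducible $G$-module of highest
weight $F$. The \textit{flag algebra} $\C[G/U_G]$ is the direct sum of the $V_G^F$.
Its subalgebra of $U_H$-invariants is the \textit{branching algebra} of
Zhelobenko \cite{Ze73}. This subalgebra is graded by pairs $(F,D)$ of highest
weights, and its components are the multiplicity spaces
$\mathrm{Hom}_H(V_H^D,V_G^F)$.

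\subsection{}\label{range}
Let $p>q$, and keep only those components in which $F$ is a Young diagram with at
most $k$ rows. The \textit{stable range} is
\begin{enumerate}
\item $k\le p$ for $(G,H)=(GL_p,GL_q)$;
\item $2k\le q$ for $(G,H)=(Sp_p,Sp_q)$, with $p$ and $q$ even;
\item $2k<q$ for $(G,H)=(SO_p,SO_q)$.
\end{enumerate}
The main theorem of Kim \cite{Ki10} makes three assertions in this range. The
resulting graded algebra depends only on $p$, $q$ and $k$, and not on the type of
the groups. It has a basis of products of minors, indexed by the multichains in a
distributive lattice $\Lat^q_{p,k}$. It is a flat deformation of the Hibi algebra
of that lattice.

We prove all of this in Theorems \ref{basis}, \ref{deform} and \ref{transfer} and
Corollary \ref{final}. For odd $q$ the generators listed in \cite{Ki10} need a
small adjustment, which is explained in \S\ref{compare}.

\subsection{}
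The proof in \cite{Ki10} takes linear independence from the standard monomial
theories of the three kinds of flag algebra. It obtains spanning by counting
dimensions with the one-step branching rules of each family of groups. The
isomorphisms then come from a comparison of straightening relations. We know of no
other proof covering all the pairs.

Two observations replace these ingredients. First, a highest weight vector of
weight $w$ for $\mathfrak{sl}_2$ can be lowered at most $w$ times. For the leading
monomial of a unipotent invariant, this bound is exactly the Gelfand--Tsetlin
inequality, and it settles the general linear case. Second, after one minor is
inverted, a $U_H$-invariant function of an isotropic frame depends only on rows
that the isotropy condition leaves free. The minor occurs in such a function to
the power $D_k$, the $k$-th coordinate of its $H$-weight. In the stable range
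dominance gives $D_k\ge0$, so there is no denominator.

From outside we use only highest weight theory, Witt's theorem, and the textbook
realizations of irreducible modules recalled in \S\ref{model} and \S\ref{frames}.
The stable range branching rules and the straightening relations come out as
consequences.

\subsection{}
Several of the ideas have a history. Standard monomials are due to Hodge
\cite{Hod43}, and Proposition \ref{hibi} is a case of Hibi's theorem \cite{Hi87}.
The passage from diagonal terms of minors to patterns and toric degenerations is
well established \cite{CHV96,GL96,How05,KM05,MS05}; see \cite{KP18} for a survey.
We repeat those short arguments for completeness. Heuberger and Kalashnikov
\cite{HK23} prove a spanning theorem for quiver semi-invariants by showing that
leading terms are semistandard, and Section 3 follows the same plan. Monomial
orders are applied to branching problems by Molev and Yakimova \cite{MY18}. The
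$\mathfrak{sl}_2$ bound is the one behind Zhelobenko's indicator systems
\cite{Ze73}.

The closest precedent for Section 4 is the work of Yacobi \cite{Ya10}. Using
indicator systems, he showed that passing to a submatrix identifies the whole
branching algebra of $(Sp_{2m},Sp_{2m-2})$ with a general linear one. Its standard
monomials are studied in \cite{KY12}. Numerical comparisons between the
multiplicities of the different types are derived from the Weyl character formula
in \cite{Bi24}. What we add is the direct proof of Lemma \ref{key} and the
dominance argument for Theorem \ref{transfer}.

\subsection{}
Section 2 fixes the combinatorial notation. Section 3 treats the general linear
groups, and Section 4 treats the symplectic and orthogonal groups together.

\section{Combinatorics of Columns and Patterns}

In this section and the next, $1\le n<m$ and $1\le k\le m$.

\subsection{}
A \textit{column} is a sequence $I=[i_1,\dots,i_r]$ with
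$1\le i_1<\dots<i_r\le m$ and $1\le r\le k$. Put $i_j=m+1$ for $r<j\le k$, and
write $I\preceq I'$ if $i_j\le i'_j$ for all $j$.

\begin{definition}
The set $\Lat^n_{m,k}$ consists of the columns in which, for every $j$, either
$i_j=j$ or $i_j>n$. A standard tableau is a multichain
$\tab=(I_1\preceq\dots\preceq I_s)$ in $\Lat^n_{m,k}$, possibly empty.
\end{definition}

The set $\Lat^n_{m,k}$ is closed under the coordinatewise minimum $\wedge$ and
maximum $\vee$, so it is a distributive lattice. Placing columns side by side
identifies the standard tableaux with the semistandard Young tableaux that have at
most $k$ rows, have entries at most $m$, and have every entry $i\le n$ in row $i$.
We say that $\tab$ has \textit{shape} $F/D$ if its diagram is $F$ and its entries
$\le n$ occupy $D$.

\subsection{}
Let $R=\C[t_{ij}:1\le i\le m,\ 1\le j\le k]$, and set
\[
\tau_I=t_{i_11}t_{i_22}\cdots t_{i_rr},\qquad
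\tau_\tab=\tau_{I_1}\cdots\tau_{I_s}.
\]
The exponent of $t_{ij}$ in $\tau_\tab$ counts the entries $i$ in row $j$ of
$\tab$. Hence the monomials $\tau_\tab$ are distinct.

Conversely, given a monomial $t^a=\prod t_{ij}^{a_{ij}}$, let $T(a)$ be the
left-justified array whose $j$-th row is weakly increasing and contains $a_{ij}$
copies of $i$. Put $x^{(i)}_j=a_{1j}+\dots+a_{ij}$, with $x_j^{(0)}=0$. Then
$T(a)$ is a semistandard tableau if and only if
\begin{equation}\label{GT}
x^{(i)}_{j+1}\le x^{(i-1)}_j\qquad(1\le i\le m,\ 1\le j<k),
\end{equation}
since this says that each entry $\le i$ of row $j+1$ lies below an entry
$\le i-1$.

\subsection{}
The \textit{Hibi algebra} $\mathcal{H}^n_{m,k}$ has commuting generators $z_I$ for
$I\in\Lat^n_{m,k}$, and relations $z_Iz_{I'}=z_{I\wedge I'}z_{I\vee I'}$. The
additive monoid $\mathcal{P}^n_{m,k}$ of \textit{Gelfand--Tsetlin patterns}
consists of the arrays of nonnegative integers $x^{(i)}_j$, for $n\le i\le m$ and
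$1\le j\le\min(i,k)$, that satisfy $x^{(i+1)}_j\ge x^{(i)}_j$ and
$x^{(i)}_j\ge x^{(i+1)}_{j+1}$ whenever the terms are defined.

\begin{proposition}\label{hibi}
The monomials $\tau_\tab$ form a basis of the algebra
$\C[\tau_I:I\in\Lat^n_{m,k}]$. This algebra is isomorphic to
$\mathcal{H}^n_{m,k}$ and to $\C[\mathcal{P}^n_{m,k}]$.
\end{proposition}

\begin{proof}
Since $\tau_I\tau_{I'}=\tau_{I\wedge I'}\tau_{I\vee I'}$, the rule
$z_I\mapsto\tau_I$ defines a surjection from $\mathcal{H}^n_{m,k}$ onto this
algebra. In a product of generators, replacing an incomparable pair by its meet
and join increases the sum over the factors of $(i_1+\dots+i_k)^2$. The process
therefore stops, and the products along multichains span $\mathcal{H}^n_{m,k}$.
Their images $\tau_\tab$ are linearly independent, so the surjection is an
isomorphism.

The map sending the exponent of $\tau_\tab$ to $(x^{(i)}_j)_{i\ge n}$ is additive.
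By \eqref{GT} it is a bijection onto $\mathcal{P}^n_{m,k}$. Its inverse fills row
$j$ with $x_j^{(n)}$ copies of $j$ and $x^{(i)}_j-x^{(i-1)}_j$ copies of each
$i>n$, where $x^{(i)}_j=0$ for $j>i$.
\end{proof}

\section{Standard Monomials for $(GL_m,GL_n)$}

\subsection{}\label{model}
Regard $R$ as the ring of polynomials in an $m\times k$ matrix $Q=(t_{ij})$. The
group $GL_m\times GL_k$ acts by $((g,g')f)(Q)=f(g^\top Qg')$. Embed $GL_n$ in the
upper left corner of $GL_m$, and let $U_r\subset GL_r$ be the upper unitriangular
group. By $GL_m$--$GL_k$ duality \cite[Theorem 5.6.7]{GW09}, for a Young diagram
$F=(F_1,\dots,F_k)$ the elements of $R^{U_k}$ of degree $F_j$ in column $j$, for
all $j$, form a copy of $V^F_{GL_m}$. So the algebra to be studied is
\[
\B^n_{m,k}=R^{U_n\times U_k}=\bigoplus_{F,D}\B^n_{m,k}(F,D),
\]
where $F$ lists the degrees in the columns and $D$ lists the degrees in the first
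$n$ rows. By highest weight theory,
$\B^n_{m,k}(F,D)\cong\mathrm{Hom}_{GL_n}(V^D_{GL_n},V^F_{GL_m})$.

For $I=[i_1,\dots,i_r]\in\Lat^n_{m,k}$, let $\delta_I$ be the minor of $Q$ on rows
$i_1,\dots,i_r$ and columns $1,\dots,r$. It is $U_k$-invariant. It is also
$U_n$-invariant, because if $I$ contains some $i\le n$, then it contains
$1,\dots,i$. Thus for $\tab$ of shape $F/D$ the \textit{standard monomial}
$\Delta_\tab=\delta_{I_1}\cdots\delta_{I_s}$ lies in $\B^n_{m,k}(F,D)$.

\subsection{}
Order monomials, and ratios of monomials, lexicographically with
\[
t_{mk}>\dots>t_{m1}>t_{m-1,k}>\dots>t_{m-1,1}>\dots>t_{1k}>\dots>t_{11}.
\]
Write $\lm(f)$ for the largest monomial of $f$. Expanding a minor along its last
row shows inductively that $\lm(\delta_I)=\tau_I$. Hence
$\lm(\Delta_\tab)=\tau_\tab$.

Let $f\neq0$ and $\lm(f)=t^a$. View $f$ as a polynomial in rows $i+1,\dots,m$, and
let $f^{(i)}$ be its leading coefficient. This is a polynomial in the first $i$
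rows, and $\lm(f^{(i)})$ is the part of $t^a$ in those rows. An element of $U_k$
acts on each row separately, and sends a monomial to itself plus smaller
monomials. So if $f$ is $U_k$-invariant, then $f^{(i)}$ is too.

\begin{lemma}\label{key}
Let $f\in R^{U_k}$ be nonzero and homogeneous in each column, and let
$\lm(f)=t^a$. Then $T(a)$ is semistandard.
\end{lemma}

\begin{proof}
Fix $i$ and $j<k$. On polynomials in the first $i$ rows, the operators
\[
E^+=\sum_{r\le i}t_{rj}\frac{\partial}{\partial t_{r,j+1}},\qquad
E^-=\sum_{r\le i}t_{r,j+1}\frac{\partial}{\partial t_{rj}}
\]
generate an action of $\mathfrak{sl}_2$ that preserves total degree. The invariant
$f^{(i)}$ is killed by $E^+$. Its weight is the difference of its degrees in
columns $j$ and $j+1$, namely $w=x^{(i)}_j-x^{(i)}_{j+1}$. Therefore $w\ge0$ and
$(E^-)^{w+1}f^{(i)}=0$.

The $r$-th summand of $E^-$ multiplies a monomial by a scalar and by the ratio
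$t_{r,j+1}/t_{rj}$. This ratio is strictly largest for $r=i$. So for any
polynomial $h$ in the first $i$ rows such that $t_{ij}$ divides $\lm(h)$, we have
$E^-h\ne0$ and
\[
\lm(E^-h)=\lm(h)\,t_{i,j+1}/t_{ij}.
\]
Applying this $a_{ij}$ times gives $(E^-)^{a_{ij}}f^{(i)}\ne0$. Hence
$a_{ij}\le w$, which is \eqref{GT}.
\end{proof}

\subsection{}
Invariance under $U_n$ now determines the positions of the entries $\le n$.

\begin{theorem}\label{basis}
The standard monomials $\Delta_\tab$ of shape $F/D$ form a basis of
$\B^n_{m,k}(F,D)$. In particular, the minors $\delta_I$ with $I\in\Lat^n_{m,k}$
generate $\B^n_{m,k}$, and the multiplicity of $V^D_{GL_n}$ in $V^F_{GL_m}$ is the
number of standard tableaux of shape $F/D$.
\end{theorem}

\begin{proof}
The $\Delta_\tab$ have distinct leading monomials, so they are independent.

Let $0\ne f\in\B^n_{m,k}(F,D)$ and $\lm(f)=t^a$. By Lemma \ref{key}, $T(a)$ is
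semistandard. The polynomial $f^{(n)}$ is $U_n\times U_k$-invariant and homogeneous
in each row and column. By Gaussian elimination, $U_n\times U_k$ moves a generic
$n\times k$ matrix to one that vanishes off the diagonal. So $f^{(n)}$ contains a
monomial in the $t_{jj}$ alone, and its row degrees equal its column degrees, up to
trailing zeros. This means that the entries $\le n$ of $T(a)$ form a semistandard
tableau whose content equals its shape. In such a tableau the $1$'s fill the first
row, the $2$'s then fill the second, and so on.

Thus $\tab=T(a)$ is a standard tableau of shape $F/D$, and
$\lm(f)=\lm(\Delta_\tab)$. Subtracting a multiple of $\Delta_\tab$ from $f$ leaves
zero or lowers the leading monomial. Spanning follows by induction.
\end{proof}

\subsection{}
Give $t_{ij}$ the weight $i\cdot j$, and let $wt(f)$ be the largest weight of a
monomial of $f$. By the rearrangement inequality, $\tau_I$ is the only term of
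largest weight in $\delta_I$. So $\tau_\tab$ is the only term of largest weight in
$\Delta_\tab$.

\begin{theorem}\label{deform}
The algebra $\B^n_{m,k}$ is a flat deformation of
$\mathcal{H}^n_{m,k}\cong\C[\mathcal{P}^n_{m,k}]$. More precisely, there is a
$\C[z]$-algebra, free as a module, whose fiber is $\B^n_{m,k}$ at every $z\ne0$ and
$\mathcal{H}^n_{m,k}$ at $z=0$.
\end{theorem}

\begin{proof}
Let $\B_{\le d}=\{f\in\B^n_{m,k}:wt(f)\le d\}$. Since the $\tau_\tab$ are distinct,
Theorem \ref{basis} shows that the $\Delta_\tab$ of weight at most $d$ form a basis
of $\B_{\le d}$. Hence the Rees algebra $\bigoplus_{d\ge0}\B_{\le d}z^d$ is free
over $\C[z]$ on the elements $\Delta_\tab z^{wt(\Delta_\tab)}$. Evaluation at a
nonzero value of $z$ sends them to a basis of $\B^n_{m,k}$. The homomorphism taking
$fz^d$ to the weight $d$ part of $f$ kills $z$ and sends them to the $\tau_\tab$.
So Proposition \ref{hibi} identifies the fiber at $0$.
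\end{proof}

\begin{remark}
The difference $\delta_I\delta_{I'}-\delta_{I\wedge I'}\delta_{I\vee I'}$ has
weight less than $wt(\delta_I\delta_{I'})$ and degree two in the first column. It
is therefore a combination of standard monomials with two factors and smaller
weight. By induction on weight and the first paragraph of the proof of Proposition
\ref{hibi}, these quadratic relations reduce every product of the $\delta_I$ to
standard monomials. Thus they give a finite presentation of $\B^n_{m,k}$.
\end{remark}

\section{Stable Range Isomorphism for $(Sp_p,Sp_q)$ and $(SO_p,SO_q)$}

Let $(G,H)$ and $k\ge1$ be as in (2) or (3) of \S\ref{range}. Put $\epsilon=-1$ in
the symplectic case and $\epsilon=1$ in the orthogonal case. We apply Section 3
with $(p,q)$ in place of $(m,n)$.

\subsection{}
Let $\Omega_r$ be the antidiagonal $r\times r$ matrix whose nonzero entries are $1$
in the first $\lceil r/2\rceil$ rows and $\epsilon$ in the others. Choose a basis
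$e_1,\dots,e_p$ in which the form defining $G$ has matrix
\[
\Omega=\begin{bmatrix}\Omega_q&0\\0&\Omega'\end{bmatrix},\qquad
\Omega_q=\begin{bmatrix}0&0&J\\0&\Omega_{q-2k}&0\\ \epsilon J&0&0\end{bmatrix},
\]
and $H=G\cap GL_q$. Here $J$ is the antidiagonal $k\times k$ permutation matrix,
and $\Omega'$ is a signed permutation matrix with
$(\Omega')^\top=\epsilon\Omega'$. Since $\Omega^{-1}=\epsilon\Omega$, both groups
are closed under transposition.

We take $U_H=H\cap U_q$ and the diagonal maximal torus of $H$. The dominant weights
of $Sp_{2n}$ and $SO_{2n+1}$ satisfy $D_1\ge\dots\ge D_n\ge0$, and those of
$SO_{2n}$ satisfy $D_1\ge\dots\ge D_{n-1}\ge|D_n|$ \cite[\S3.1.4]{GW09}. So in the
stable range
\begin{equation}\label{dominant}
D_k\ge0\quad\text{for every dominant weight $D$ of $H$.}
\end{equation}

\subsection{}\label{frames}
Consider the variety of \textit{isotropic frames}
\[
\N=\{Q\in\C^{p\times k}:\operatorname{rank}Q=k,\ Q^\top\Omega Q=0\},
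\]
with base point $Q_0=(e_1,\dots,e_k)$. By Witt's theorem, an isometry between
subspaces of $\C^p$ extends to $\C^p$. In the orthogonal case its determinant can
be corrected by a reflection fixing $Q_0$. Hence $\N=GQ_0$, and $\N$ is
irreducible. Let $\pi$ denote restriction of polynomials to $\N$. It commutes with
$G\times GL_k$, and $\pi(R)$ is a domain, which we embed in $\C[G]$ by means of
$g\mapsto gQ_0$.

Let $B$ be a Borel subgroup of $G$ that preserves $\langle e_1,\dots,e_j\rangle$
for all $j\le k$. For a Young diagram $F$ with at most $k$ rows, the Borel--Weil
theorem (a consequence of \cite[Theorem 4.2.7]{GW09}) realizes the irreducible
module $V^F_G$ in the flag algebra as
\[
V_G^F=\{\varphi\in\C[G]:\varphi(gb)=b_{11}^{F_1}\cdots b_{kk}^{F_k}\varphi(g)
\text{ for all }g\in G,\ b\in B\},
\]
with the action $(g'\varphi)(g)=\varphi((g')^\top g)$.

We have $bQ_0=Q_0\bar b$, where $\bar b$ is the upper left $k\times k$ corner of
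$b$, and $\bar b$ is upper triangular. So $\pi$ maps $V^F_{GL_p}\subset R^{U_k}$
into $V^F_G$. This map is nonzero, since products of leading principal minors equal
$1$ at $Q_0$. By irreducibility it is onto. Thus
$\pi(R^{U_k})=\bigoplus_F V^F_G$, the sum being over diagrams with at most $k$
rows, and the \textit{stable range branching algebra} is
\[
\B_G=\pi(R^{U_k})^{U_H}=\bigoplus_{F,D}\B_G(F,D).
\]
Here $\B_G(F,D)\cong\mathrm{Hom}_H(V^D_H,V^F_G)$ is the space of $U_H$-invariants
of weight $D$ in $V^F_G$.

\subsection{}
Cut $Q$, from top to bottom, into blocks $X,S,Z,Y$ having $k$, $q-2k$, $k$ and
$p-q$ rows, and write $Q=(X;S;Z;Y)$. The isotropy condition reads
\begin{equation}\label{isotropy}
X^\top JZ+\epsilon Z^\top JX+S^\top\Omega_{q-2k}S+Y^\top\Omega'Y=0.
\end{equation}
Let $\C[X,Y]\subset R$ be the ring of polynomials in the entries of $X$ and $Y$,
and let $\delta=\det X=\delta_{[1,\dots,k]}$.

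\begin{lemma}\label{slice}
\begin{enumerate}
\item The map $\pi$ is injective on $\C[X,Y]$.
\item If $f\in R$ and $\pi(f)$ is $U_H$-invariant, then $\pi(\delta^Nf)=\pi(h)$ for
some $N\ge0$ and $h\in\C[X,Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X$ invertible and $Y$ arbitrary, put
\[
Z_0=-\tfrac12J(X^\top)^{-1}Y^\top\Omega'Y,\qquad \sigma(X,Y)=(X;0;Z_0;Y).
\]
Both $X^\top JZ_0$ and $\epsilon Z_0^\top JX$ equal $-\frac12Y^\top\Omega'Y$, so
$\sigma(X,Y)\in\N$. The pairs $(X,Y)$ that occur in $\N$ are therefore dense among
all pairs, which proves (1).

Now let $Q=(X;S;Z;Y)\in\N$ with $X$ invertible. Put $A=SX^{-1}$,
$C=(Z-Z_0)X^{-1}$ and
\[
L=\begin{bmatrix}1&0&0\\A&1&0\\C&-JA^\top\Omega_{q-2k}&1\end{bmatrix}\in GL_q,
\]
so that $Q=L\,\sigma(X,Y)$. Block multiplication shows that
$L^\top\Omega_qL-\Omega_q$ vanishes outside its upper left block, which is
\[
JC+\epsilon C^\top J+A^\top\Omega_{q-2k}A.
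\]
Multiplying this block by $X^\top$ on the left and $X$ on the right gives the left
side of \eqref{isotropy}, so it vanishes as well. Hence $L^\top\in U_H$, and
$f(Q)=f(\sigma(X,Y))$.

For large $N$, the function $h=\delta^Nf(\sigma(X,Y))$ lies in $\C[X,Y]$. It agrees
with $\delta^Nf$ on the dense open subset of $\N$ where $\delta\ne0$. This proves
(2).
\end{proof}

\subsection{}
It remains to cancel the power of $\delta$.

\begin{theorem}\label{transfer}
Restriction to $\N$ is an isomorphism of graded algebras
$\pi:\B^q_{p,k}\to\B_G$.
\end{theorem}

\begin{proof}
A column in $\Lat^q_{p,k}$ has at most $k$ entries, so it contains none of
$k+1,\dots,q$. By Theorem \ref{basis}, $\B^q_{p,k}\subset\C[X,Y]$. Since
$U_H\subset U_q$, the map $\pi$ sends $\B^q_{p,k}(F,D)$ into $\B_G(F,D)$, where
trailing zeros of $D$ are ignored. It is injective by Lemma \ref{slice}(1).

Let $0\ne\varphi\in\B_G(F,D)$. By Lemma \ref{slice}(2),
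$\pi(\delta)^N\varphi=\pi(h)$ for some $h\in\C[X,Y]$. The ring $\C[X,Y]$ is stable
under $U_k$ and under the upper triangular subgroup of $GL_q$, and $\pi$ is
injective on it. So $h$, like $\pi(h)$, is invariant under $U_H\times U_k$ and is a
weight vector for the torus of $H$. In particular, it is homogeneous of degree
$D_k+N$ in row $k$. An element of $U_q$ acts on $\C[X,Y]$ through its upper left
$k\times k$ corner $u$, and so acts in the same way as
$\operatorname{diag}(u,1,J(u^\top)^{-1}J)\in U_H$. Hence $h\in\B^q_{p,k}$.

Expand $h$ in standard monomials. The only column in $\Lat^q_{p,k}$ that contains
$k$ is $[1,\dots,k]$. So each standard monomial in the expansion has exactly
$D_k+N$ factors equal to $\delta$. By \eqref{dominant}, $h=\delta^Nh_0$ with
$h_0\in\B^q_{p,k}$. Since $\pi(R)$ is a domain and $\pi(\delta)\ne0$, we conclude
that $\varphi=\pi(h_0)$.
\end{proof}

Theorems \ref{basis} and \ref{deform} now carry over to $\B_G$.

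\begin{corollary}\label{final}
The elements $\pi(\delta_I)$ with $I\in\Lat^q_{p,k}$ generate $\B_G$. The elements
$\pi(\Delta_\tab)$ with $\tab$ of shape $F/D$ form a basis of $\B_G(F,D)$, and
their number is the multiplicity of $V^D_H$ in $V^F_G$. The algebra $\B_G$ is a
flat deformation of $\mathcal{H}^q_{p,k}\cong\C[\mathcal{P}^q_{p,k}]$.
\end{corollary}

\subsection{}\label{compare}
We finish by matching these statements with the notation of
\cite[\S\S4--5]{Ki10}. There the flag algebra is obtained by dividing each
$V^F_{GL_p}$ by the invariant complement of $V^F_G$. That complement is the kernel
of $\pi$ on $V^F_{GL_p}$, because $V^F_G$ occurs only once in $V^F_{GL_p}$. Indeed,
the weights of $V^F_{GL_p}$ are nonnegative with sum $F_1+\dots+F_k$, so only the
highest one restricts to the weight $F$ of $G$.

Put $m=\lfloor p/2\rfloor$ and $n=\lfloor q/2\rfloor$, and let $W\subset\C^p$ be
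the $q$-dimensional subspace on which $H$ acts. The columns in \cite{Ki10} use the
letters $u_1,\dots,u_k$, which are our $1,\dots,k$, and $p-q$ further letters,
which are our $q+1,\dots,p$. For even $q$ the further letters index a basis of
$W^\perp$. Reordering the coordinates then turns the lattices and minors of
\cite{Ki10} into $\Lat^q_{p,k}$ and the $\delta_I$. That the resulting monomials
are $Sp$-standard or $O$-standard in the sense of \cite{Ki10} is immediate from the
definitions there, since a column has at most $n$ letters and contains none of the
letters $v_1,\dots,v_n$.

For odd $q$ the same dictionary holds, provided that the further letters are again
read as a basis of $W^\perp$. This reading is necessary. As printed, one of them
stands for the $(m+1)$-st coordinate vector of \cite{Ki10}, which $U_H$ does not
fix. The minors as printed nevertheless generate a copy of $\B^q_{p,k}$, with the
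same basis and degeneration. They are formed from $X$ and $p-q$ independent linear
combinations of the rows of $S$ and $Y$. Moreover, $\pi$ is injective on
$\C[X,S,Y]$: for invertible $X$, equation \eqref{isotropy} is solved by
$Z=-\frac12J(X^\top)^{-1}(S^\top\Omega_{q-2k}S+Y^\top\Omega'Y)$.

\end{document}
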